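\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\B}{\mathcal{BCH}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pD}{{}^p\!D}
\newcommand{\pH}{{}^p\!H}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The Minimum Distance of Primitive Quantum BCH Codes
in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The length and dimension of a primitive quantum BCH code can be read
off from its design parameters, but for its minimum distance one
usually has only the BCH bound. The best general criterion for this
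bound to be attained, due to Farr, is confined to designed distances
of order $\log n/\log\log n$, where $n$ is the length. In this paper,
the range is extended to a fixed power of the length. If $q$ is even
and $q^m\ge 2^{12}(\delta+2)^{18}$, then the primitive, narrow-sense
BCH code of length $q^m-1$ over $\F_q$ with odd designed distance
$\delta$ has minimum distance exactly $\delta$. In the binary case, the
number of words of minimum weight is found asymptotically as well. The
proof uses nearby cycles to bound the cohomology of the variety of
locator polynomials in low degree. These results give the exact
parameters of two families of primitive quantum BCH codes.
\end{abstract}

\section{Introduction}
Fix a prime power $q$, a length $n=q^m-1$, and an integer $\delta$ with
$2\le\delta\le n$. If the coordinates are indexed by the nonzero
elements of $\F_{q^m}$, then the primitive, narrow-sense BCH code
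$\B(n,q;\delta)$ consists of all $c\in\F_q^n$ such that
$$\sum_{x} c_x x^j=0\quad\mbox{for}\quad 1\le j\le\delta-1.$$
Its minimum distance $d$ is at least the designed distance $\delta$,
see~\cite{macwilliams77}.

Two standard constructions~\cite{calderbank98,ashikhmin01} turn such
codes into quantum stabilizer codes:
\begin{enumerate}
\item An $[n,k,d]_q$ code containing its Euclidean dual gives an
$[[n,2k-n,\ge d]]_q$ code.
\item An $[n,k,d]_{q^2}$ code containing its Hermitian dual gives an
$[[n,2k-n,\ge d]]_q$ code.
\end{enumerate}
In both cases, the quantum code is pure of distance exactly $d$ when
the dual has no nonzero word of weight at most $d$.

Aly, Klappenecker, and Sarvepalli~\cite{aly05,aly07} found the designed
distances for which these constructions apply, and the dimensions of
the resulting codes. The quantum distance is bounded there from below
by $\delta$, and its exact value is expressed through the unknown
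classical distance $d$. Our aim is to determine this remaining
parameter for even $q$. There are three steps:
\begin{enumerate}
\item[a)] describe the binary words of weight $\delta$ by a variety,
and find out how it degenerates;
\item[b)] show that this variety has little cohomology in low degree;
\item[c)] count its points, and pass to the quantum codes.
\end{enumerate}
\smallskip

We first recall what is known and then state our results.

The question when $d=\delta$ is an old one, see
\cite[Chapter~9]{macwilliams77} and~\cite{charpin98}. Farr showed by
sphere packing that $d=\delta$ for $q=2$ and $\delta=2t+1$ if
\begin{equation}\label{eq:farr}
\sum_{i=0}^{t+1}\binom{n}{i}>2^{mt},
\end{equation}
see \cite[p.~259]{macwilliams77}. A $q$-ary version is given in
\cite[Corollary~9]{aly05}. Condition (\ref{eq:farr}) asks for $n$ to be
about as large as $(t+1)!$, so it is limited to
$\delta=O(\log n/\log\log n)$. A theorem of Cohen~\cite{cohen97} also
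needs a length of factorial size. Beyond this range, the equality
$d=\delta$ has been established by constructing codewords from
subspaces, subfields, multiplicative subgroups, quadratic forms, or
special polynomials; see \cite{kasami72,chen26,zheng26a} and the recent
list in~\cite{xie26}. These constructions need $\delta$ or $m$ to have
a special form. To our knowledge, the range given by (\ref{eq:farr}) has
remained the largest one in which all odd $\delta$ are covered for all
$m$. Some restriction is necessary. Kasami and Tokura~\cite{kasami69}
found codes that exceed their BCH bound, and Charpin's conjecture that
the excess is at most four was disproved in~\cite{zheng26b}; see
also~\cite{zheng26c}.

We prove in Corollary~\ref{th:mindist} that $d=\delta$ for all even
$q$, all $m$, and all odd $\delta$ such that
\begin{equation}\label{eq:range}
n+1\ge 2^{12}(\delta+2)^{18}.
\end{equation}
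The required length is thus polynomial in $\delta$ instead of
factorial. For $q=2$, this determines the distance of every code in the
range (\ref{eq:range}), and Theorem~\ref{th:count} estimates the number
of words of minimum weight. For larger even $q$, an ambiguity of one
remains when $\delta$ is even and not divisible by $q$.

Step a) is carried out in Section~\ref{sec:locator}. The description of
codewords by locator polynomials is classical, see
\cite{augot92,zheng26a}. Step b) is the main part of the work, and its
outcome is Theorems~\ref{th:symmetry} and~\ref{th:betti}. Here we
borrow several ideas. Counting points by combining stable cohomology
with a bound on the remaining Betti numbers is the strategy of
Ellenberg, Venkatesh, and Westerland~\cite{evw16}. Sawin~\cite{sawin21}
used vanishing cycles for the factorization of polynomials with
prescribed coefficients. Theorem~\ref{th:symmetry} is a form of
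representation stability in the sense of Church and
Farb~\cite{church13}. The filtration in its proof was suggested by the
cellular approach to homological stability~\cite{gkrw18} and by the
link between factorizable perverse sheaves and
bialgebras~\cite{kapranov20}. The last stratification in that proof
follows Beilinson's basic lemma~\cite{beilinson87}.

The quantum codes are treated in Section~\ref{sec:qcodes}, which can be
read without the geometry. Theorem~\ref{sh:euclid} concerns
construction 1) and Theorem~\ref{sh:hermite} concerns construction~2).

\medskip
\textit{Notations.} Let $\kappa$ be an algebraic closure of $\F_2$.
Schemes and points are over $\kappa$ unless another field is named. For
a finite set $I$, we write $\A^I$ for the affine space with coordinates
$x_i$, $i\in I$, and $\Sym(I)$ for the group permuting them. Sheaves and
\'etale cohomology have coefficients in
$\Lambda=\overline{\mathbf{Q}}_3$. If $K$ is a bounded constructible
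complex, then $\HH^\nu(K)_0$ is the stalk of its $\nu$th cohomology
sheaf at the origin. The symbols $\pD^{\ge a}$ and $\pH^0$ refer to the
middle perversity. ``Near $y$'' means on an \'etale neighborhood
of~$y$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locator Polynomials}\label{sec:locator}
Let $I$ be a set of even cardinality $w=2h\ge2$. To $x\in\A^I$ we attach
the polynomial
$$f_x(z)=\prod_{i\in I}(z+x_i)=z^w+e_1z^{w-1}+\cdots+e_w.$$
Its derivative is $e_1z^{w-2}+e_3z^{w-4}+\cdots+e_{w-1}$. Let
$X_I\subseteq\A^I$ be the scheme on which this derivative is constant,
$$e_1=e_3=\cdots=e_{w-3}=0,$$
and let $s=e_{w-1}\colon X_I\to\A^1$ be that constant. We put
$$D_I=s^{-1}(0),\qquad V_I=s^{-1}(1).$$
The ring $\kappa[x]$ is finite and free over $\kappa[e_1,\dots,e_w]$.
Hence $s$ is flat, and $X_I$, $D_I$, $V_I$ are complete intersections
of dimensions $h+1$, $h$, $h$. The translations $x_i\mapsto x_i+v$
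preserve $X_I$ and $s$. The scaling $x\mapsto ux$ preserves $X_I$ and
multiplies $s$ by $u^{w-1}$.

On $V_I$ we have $f_x=G(z^2)+z$ with $G$ monic of degree $h$. Such a
polynomial is separable, so $x\mapsto G$ is a finite \'etale
$\Sym(I)$-torsor over $\A^h$. In particular, $V_I$ is smooth.

The \textit{blocks} of a point $y\in\A^I$ are the level sets of the map
$i\mapsto y_i$. The point lies in $D_I$ if and only if $f_y$ is a
square, that is, if and only if all its blocks have even size.

\begin{lemma}\label{th:words}
Let $Q$ be a power of $2$, let $\delta$ be odd with $3\le\delta<Q$, and
let $|I|=\delta+1$. The number $A_\delta$ of words of weight $\delta$
in $\B(Q-1,2;\delta)$ satisfies
$$\delta!\,Q\,A_\delta=|\{x\in X_I(\F_Q)\mid s(x)\ne0\}|.$$
\end{lemma}
\begin{proof}
Put $p_j=\sum_i x_i^j$, so that $p_0=0$ and
$f_x'/f_x=\sum_{j\ge0}p_jz^{-j-1}$. Thus $f_x'$ is constant if and only
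if $p_1=\cdots=p_{\delta-1}=0$. The constant is nonzero if and only if
the $x_i$ are distinct. Fix $i_0\in I$. Each orbit under translation has
$Q$ elements, and exactly one of them has $x_{i_0}=0$. Its other
coordinates are the ordered support of a word of weight $\delta$.
\end{proof}

The next lemma says that near a point of $D_I$, each block behaves like
a smaller instance of the same problem.

\begin{lemma}\label{th:local}
Let $y\in D_I$, and let $X'\subseteq\A^I$ be the fiber product over
$\A^1$ of the schemes $X_B$, where $B$ runs through the blocks of $y$.
There is an isomorphism $\varphi$ over $\A^1$ from the henselization of
$X_I$ at $y$ to that of $X'$ at $y$. It commutes with
$\prod_B\Sym(B)$, and it preserves each of the closed sets $x_i=x_j$
and $x_i=y_i$.
\end{lemma}
\begin{proof}
Let $\OO$ be the henselian local ring of $X_I$ at $y$. By flatness, $s$
is not a zero divisor in $\OO$.
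\begin{enumerate}
\item Fix a block $B$ of size $2l$. After a translation we may assume
that $y$ vanishes on $B$. Write $f_x=gg_1$ with
$g=\prod_{i\in B}(z+x_i)$. Then $g_1$ has an inverse $U\in\OO[z]$
modulo $g$, of degree less than $2l$. From $g'g_1+gg_1'=s$ we get
$g'=sU$. Only even powers of $z$ occur in $g'$, hence also in $U$.

\item Let $\eta=\sum_{j<l}\eta_jz^{2j}$ have indeterminate coefficients.
Let $\bar U\in\kappa[z^2]$ be the reduction of $U$. Since
$\bar U(0)\ne0$ and $2l-1$ is odd, the congruence
\begin{equation}\label{eq:root}
\bar U\eta^{2l-1}\equiv1 \bmod z^{2l}
\end{equation}
has a solution $\bar\eta$ over $\kappa$, and its Jacobian in the $l$
unknowns $\eta_j$ is invertible there. Let $\OO_1$ be the localization
of $\OO[\eta_0,\dots,\eta_{l-1}]$ at the closed point $\bar\eta$. Put
$\xi=z\eta$ and
$$\tilde g=\prod_{i\in B}(z+\xi(x_i)),\quad
\Omega=\prod_{i\in B}\frac{\xi(z)+\xi(x_i)}{z+x_i}.$$
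In $\OO_1[z]/(g)$, the element $\eta$ is a unit, and
$1,\xi,\dots,\xi^{2l-1}$ is a basis by Nakayama's lemma. We have
$\tilde g(\xi)=g\Omega$ and $\xi'=\eta$. Differentiation gives
$\tilde g'(\xi)\equiv sU\Omega/\eta \bmod g$. If we write
$U\Omega/\eta\equiv\sum_{j<2l}u_j\xi^j$, then
$\tilde g'=s\sum_j u_jz^j$. It follows that $u_j=0$ for odd $j$.

\item Consider the $l$ equations $u_0=1$ and
$u_2=\cdots=u_{2l-2}=0$. Modulo the maximal ideal of $\OO$ we have
$g=z^{2l}$ and $\Omega=\eta^{2l}$, so they are equivalent
to~(\ref{eq:root}). By Hensel's lemma they have a unique solution over
$\OO$ lifting $\bar\eta$. For this solution, $\tilde g'=s$. By
uniqueness, it is invariant under $\prod_B\Sym(B)$.

\item Applying $x_i\mapsto\xi(x_i)$ in every block, we obtain an
equivariant morphism $\varphi$ over $\A^1$. It multiplies each
$x_i+y_i$ and each $x_i+x_j$ by a unit. The elements $x_i+y_i$ generate
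the maximal ideals, so $\varphi^*$ is surjective on the completed local
rings. The schemes $D_I$ and $\prod_BD_B$ agree near $y$, because a
product of pairwise coprime monic polynomials has derivative zero
exactly when each factor does. A surjection between isomorphic
noetherian rings is bijective, so $\varphi^*$ is bijective modulo $s$.
Since $s$ is not a zero divisor in the target, the kernel
$\mathfrak k$ satisfies $\mathfrak k=s\mathfrak k$, and
$\mathfrak k=0$.
\end{enumerate}
Thus $\varphi$ is an isomorphism on completions, hence on
henselizations.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nearby Cycles}
We will study $V_I$ by letting it degenerate to $D_I$. Call a complex on
a scheme $Y$ \textit{tame} if, for every $x\in Y(\kappa((t)))$, wild
inertia acts trivially on the cohomology of its pullback by $x$. This
property is stable under pullbacks, extensions, tensor products, and
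direct summands. We use the following known facts.
\begin{enumerate}
\item[F1.] Let $K\in\pD^{\ge a}(Y)$. Then $Rj_*K\in\pD^{\ge a}$ for every
open immersion $j$. The restriction of $K$ to the common zero set of $r$
functions lies in $\pD^{\ge a-r}$. If $Y$ is affine, then
$H^\nu_c(Y,K)=0$ for $\nu<a$. See \cite[\S\S2.2, 4.1]{bbd82}.

\item[F2.] A perverse sheaf with support of dimension $e$ has no
cohomology sheaves below degree $-e$. On a complete intersection of
dimension $e$, the complex $\Lambda[e]$ is perverse. External products
and \'etale pullbacks of perverse sheaves are exact and preserve
semisimplicity. Equivariance under a connected group passes to perverse
subquotients. See \cite[\S4]{bbd82} and \cite[Chapter~III]{kiehl01}.

\item[F3.] Nearby cycles preserve perversity. They commute with smooth
pullbacks, proper direct images, and external products over the base,
compatibly with inertia. See \cite[\S4]{illusie94}.

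\item[F4.] If $\Gm$ acts linearly on $\A^e$ with positive weights and
$K$ is equivariant, then $R\Gamma(\A^e,K)\to K_0$ is an
isomorphism~\cite{springer84}. The same then holds for iterated
extensions of equivariant complexes.

\item[F5.] A tame lisse sheaf on $\Gm^e$ is an iterated extension of
external products of rank one sheaves on $\Gm$. Indeed, it is a
representation of the tame fundamental group~\cite{kerz10}, which is
the product of the abelian tame fundamental groups of the
factors~\cite{orgogozo03}.
\end{enumerate}

Let $\Psi_I=R\Psi_s(\Lambda)[h]$ be the shifted complex of nearby cycles
of $s\colon X_I\to\A^1$ at $s=0$. It is a $\Sym(I)$-equivariant perverse
sheaf on $D_I$. If $|I|=2$, then $s$ is the sum of the two coordinates,
so $\Psi_I=\Lambda[1]$. By Lemma~\ref{th:local} and F3, near each point
$y\in D_I$ we have
\begin{equation}\label{eq:product}
\Psi_I\cong\varphi^*\bigl(\boxtimes_B\Psi_B\bigr).
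\end{equation}
This isomorphism respects $\prod_B\Sym(B)$, inertia, and the canonical
maps from the constant sheaf.

\begin{lemma}\label{th:nearby}
The sheaf\/ $\Psi_I$ has the following properties.
\begin{enumerate}
\item[i)] The canonical map $\Lambda[h]\to\Psi_I$ is an injection of
perverse sheaves.
\item[ii)] There is an odd $a\ge1$ such that each simple constituent of
$\Psi_I$ is equivariant under translations and under the action
$x\mapsto u^ax$ of\/ $\Gm$.
\item[iii)] Each irreducible representation of\/ $\Sym(I)$ in
$H^\nu(V_I)$ occurs in $\HH^{\nu-h}(\Psi_I)_0$ or in
$\HH^{\nu-1-h}(\Psi_I)_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N=1\cdot3\cdots(w-1)$ and $a=N/(w-1)$, and make the base change
$s=\sigma^N$. This does not alter $\Psi_I$. We first show, by induction
on $w$, that the Galois group $\Gamma$ of $\kappa((\sigma))$ acts
unipotently on $\Psi_I$.

Nearby cycles split canonically into a part on which $\Gamma$ acts
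unipotently and a nonunipotent part. By (\ref{eq:product}) and
induction, the nonunipotent part of $\Psi_I$ vanishes at all points with
two or more blocks. Translation gives $X_I=\A^1\times X^0$, where $X^0$
is defined by setting one coordinate equal to zero. So the nonunipotent
part $W$ of the nearby cycles of $X^0$ is supported at the origin.
Extend $\Lambda$ by zero from $X^0$ to its closure in
$\PP^{w-1}\times\A^1$. The nonunipotent part of the nearby cycles of
this sheaf is the direct sum of $W$ and a complex supported at infinity.
By F3, its cohomology is the nonunipotent part of the compactly
supported cohomology of the geometric generic fiber of $X^0$. That part
is zero, because scaling by $\sigma^{-a}$ makes the generic fiber
constant over $\kappa((\sigma))$. Hence $W=0$.

Now let $\tilde X=\{(x,\sigma)\in X_I\times\A^1\mid s(x)=\sigma^N\}$.
Let $i$ be the inclusion of the fiber $\sigma=0$, which is $D_I$, and
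let $j$ be the inclusion of its complement, which is isomorphic to
$V_I\times\Gm$. Put $K=i^*Rj_*\Lambda[h]$. Since $\Gamma$ acts
unipotently, it acts through its quotient $\mathbf{Z}_3(1)$. If $\gamma$
is a topological generator of this quotient, then there is a
distinguished triangle
\begin{equation}\label{eq:triangle}
K\longrightarrow\Psi_I\xrightarrow{\ \gamma-1\ }\Psi_I\longrightarrow .
\end{equation}
In particular, $\pH^0(K)=\ker(\gamma-1)$.

The scheme $\tilde X$ is a complete intersection of dimension $h+1$, so
$i^!\Lambda[h]\in\pD^{\ge1}$. The triangle
$i^!\Lambda[h]\to\Lambda[h]\to K$ shows that $\Lambda[h]$ injects into
$\pH^0(K)$. This proves i).

Translations and the maps $(x,\sigma)\mapsto(u^ax,u\sigma)$ act on
$\tilde X$, so $K$ and $\pH^0(K)$ are equivariant. As $\gamma-1$ is
nilpotent, each simple constituent of $\Psi_I$ occurs in
$\ker(\gamma-1)$. Thus ii) follows from F2.

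Finally, F4 gives $K_0=R\Gamma(V_I\times\Gm,\Lambda)[h]$. So $H^\nu(V_I)$
is a direct summand of $\HH^{\nu-h}(K)_0$, and (\ref{eq:triangle})
implies iii).
\end{proof}

\begin{lemma}\label{th:tame}
Every perverse subquotient of\/ $\Psi_I$ is tame.
\end{lemma}
\begin{proof}
It suffices to treat a simple constituent $L$, and we use induction on
$w$. Let $x\in D_I(\kappa((t)))$. By Lemma~\ref{th:nearby}~ii), we may
translate $x$ so that one coordinate is zero. If then $x=0$, the
pullback is constant. Otherwise we pass to the tame extension
$\kappa((t^{1/a}))$ and scale $x$ so that it is integral with nonzero
reduction $y$. The point $y$ has at least two blocks, and $x$ factors
through the henselization at $y$.

Near $y$, the sheaf $L$ is semisimple. By (\ref{eq:product}) and F2, each
of its simple summands is a summand of some
$\varphi^*(\boxtimes_BL_B)$, where $L_B$ is a simple constituent of
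$\Psi_B$. The $L_B$ are tame by induction, so wild inertia acts
trivially on the cohomology of $x^*L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology in Low Degree}
In this section we show that a cohomology class of small degree on $V_I$
cannot change sign under many disjoint transpositions. To this end, we
cut $\Psi_I$ into pieces that are locally constant in most of the
coordinates.

\subsection{Filtration}
Let $P$ be a perverse sheaf and $j\colon U\to Y$ an open immersion. We
write $F_U(P)$ for the smallest perverse subsheaf of $P$ that agrees
with $P$ on $U$. It is the image of $\pH^0(j_!j^*P)\to P$. The first
description shows that $F_{U\cup U'}=F_U+F_{U'}$. The second shows that
$F_U$ commutes with \'etale pullback and that
$$F_{U\times U'}(P\boxtimes P')=F_U(P)\boxtimes F_{U'}(P').$$

The \textit{type} of a point of $D_I$ is the set $\tau$ of its blocks of
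size at least four. The points of type $\tau$ form a set of dimension
$h-c(\tau)$, where
$$c(\tau)=\sum_{B\in\tau}(|B|/2-1)\ge|\tau|.$$
Choose a linear order on the types such that $c(\tau)<c(\tau')$ implies
$\tau<\tau'$. Merging blocks increases $c$. So the sets $U_{<\tau}$ and
$U_{\le\tau}$ of points of type less than $\tau$ and at most $\tau$ are
open. We obtain a filtration of $\Psi_I$ with quotients
$$P_{I,\tau}=F_{U_{\le\tau}}(\Psi_I)/F_{U_{<\tau}}(\Psi_I).$$
If $j$ is the inclusion of $U_{\le\tau}$, then $P_{I,\tau}$ is a quotient
of $\pH^0(j_!j^*P_{I,\tau})$. Hence it is supported on the closure of
the set of points of type $\tau$. For an even subset $J\subseteq I$
containing all members of $\tau$, we define $P_{J,\tau}$ in the same
way, using the restriction of the chosen order.

\begin{lemma}\label{th:pieces}
We have $P_{I,\emptyset}=\Lambda[h]$. Suppose that $\tau\ne\emptyset$ and
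that all members of $\tau$ lie in one block $J$ of a point $y\in D_I$.
Then, near $y$,
$$P_{I,\tau}\cong
\varphi^*\bigl(P_{J,\tau}\boxtimes\Lambda[(w-|J|)/2]\bigr),$$
where $\Lambda$ is the constant sheaf on $\prod_{B\ne J}D_B$. This
isomorphism respects each permutation of a block $B\ne J$ that preserves
$U_{<\tau}$.
\end{lemma}
\begin{proof}
By (\ref{eq:product}), the subsheaf $\Lambda[h]$ agrees with $\Psi_I$ at
the points of type $\emptyset$. A perverse sheaf $P$ that vanishes at
these points has support of dimension less than $h$, so
$\mathrm{Hom}(\Lambda[h],P)=H^{-h}(D_I,P)=0$. Thus no smaller subsheaf
agrees with $\Psi_I$ there, which proves the first claim.

For the second claim, we use $\varphi$ to identify $D_I$ near $y$ with
$D_J\times D''$, where $D''=\prod_{B\ne J}D_B$, and $\Psi_I$ with
$\Psi_J\boxtimes\Psi''$. This preserves types. Let $U''\subseteq D''$ be
the set of points all of whose factors have type $\emptyset$. By the
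first claim, $\Lambda''=F_{U''}(\Psi'')$ is the shifted constant sheaf.
Marking subsets of $D_J$ by a prime, we have near $y$
\begin{gather*}
U_{\le\tau}=U_{<\tau}\cup(U'_{\le\tau}\times U''),\\
U'_{<\tau}\times U''\subseteq U_{<\tau}\subseteq U'_{<\tau}\times D''.
\end{gather*}
The first line holds because the members of $\tau$ lie in $J$. The last
inclusion holds because removing members from a type decreases $c$. With
the evident abbreviations, it follows that
\begin{gather*}
F_{\le\tau}=F_{<\tau}+F'_{\le\tau}\boxtimes\Lambda'',\\
F'_{<\tau}\boxtimes\Lambda''\subseteq F_{<\tau}
\subseteq F'_{<\tau}\boxtimes\Psi''.
\end{gather*}
Since $\boxtimes$ is exact, the intersection of
$F'_{\le\tau}\boxtimes\Lambda''$ and $F'_{<\tau}\boxtimes\Psi''$ is
$F'_{<\tau}\boxtimes\Lambda''$. Hence $F'_{\le\tau}\boxtimes\Lambda''$
maps onto $P_{I,\tau}$ with kernel $F'_{<\tau}\boxtimes\Lambda''$. This
map commutes with the stated permutations.
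\end{proof}

\subsection{Symmetry}
We need one observation about the behavior at infinity. Let $T$ be a set
of even cardinality, where $D_\emptyset$ is understood to be a point.
For $R\subseteq T$, put
$$Y_R=\{x\in(\PP^1)^T\mid x_i=1\mbox{ if and only if }i\in R\}.$$
These sets partition $(\PP^1)^T$, and each of them is an affine space.
Let $j\colon\A^T\to(\PP^1)^T$ and $j_R\colon Y_R\cap\A^T\to Y_R$ be the
inclusions.

\begin{lemma}\label{th:basechange}
Let $M$ be a tame complex on $\A^T$ with support in $D_T$. Suppose that
its cohomology sheaves are lisse on
$$\{x\in D_T\mid x_i=0\mbox{ if and only if }i\in T_0\}$$
for each $T_0\subseteq T$. Then the natural map
$(Rj_*M)|_{Y_R}\to Rj_{R*}(M|_{Y_R\cap\A^T})$ is an isomorphism.
\end{lemma}
\begin{proof}
The displayed set is a finite union of closed tori $\Gm^\pi$. Here $\pi$
is a partition of $T\setminus T_0$ into even parts, and the coordinates
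in each part are equal. Intersections of these tori are of the same
form. The assertion is stable under shifts and extensions. By
truncation, stratification, the Mayer--Vietoris resolution for a closed
cover, and F5, we may therefore assume that $M$ is the extension by zero
of an external product of sheaves on one torus $\Gm^\pi$.

By the K\"unneth formula, $Rj_*M$ is then an external product on the
closed subset $(\PP^1)^\pi$. If $R$ meets $T_0$, both sides vanish.
Otherwise, the equations $x_i=1$ for $i\in R$ set some factors of
$(\PP^1)^\pi$ equal to the point $1\in\A^1$, and this restriction
commutes with $Rj_*$ factor by factor. The remaining conditions that
define $Y_R$ are open.
\end{proof}

\begin{theorem}\label{th:symmetry}
Let $\epsilon_1,\dots,\epsilon_b\in\Sym(I)$ be disjoint transpositions.
If $b>4\nu$, then no nonzero class in $H^\nu(V_I)$ is negated by all of
them.
\end{theorem}
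\begin{proof}
Let $E$ be the group generated by the transpositions. For $E$, or a
subgroup generated by some of the $\epsilon_i$, call a vector
alternating if each generator negates it. Taking alternating vectors is
an exact functor. By Lemma~\ref{th:nearby}~iii), it suffices to show
that $\HH^{\nu-h}(\Psi_I)_0$ has no nonzero alternating vector whenever
$b>4\nu$.
\begin{enumerate}
\item Order the types so that each $E$-orbit is an interval. This is
possible because $c$ is constant on orbits. The orbits then give an
$E$-equivariant filtration of $\Psi_I$. For a type $\tau$, let $S$ be
the union of its members, and let $E'$ be generated by the $\epsilon_i$
whose entries both lie outside $S$. The group $E'$ depends only on the
orbit of $\tau$, and it fixes each type in that orbit. Hence it
preserves $U_{<\tau}$ and $U_{\le\tau}$. It is thus enough to show that
$$H=\HH^{\nu-h}(P_{I,\tau})_0$$
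has no nonzero $E'$-alternating vector. We may assume that $H\ne0$. If
$\tau=\emptyset$, then $\nu=0$ and $b\ge1$, and $E'=E$ acts trivially on
$H$ by Lemma~\ref{th:pieces}. So let $r=|\tau|\ge1$. By F2 and the
dimension of the support of $P_{I,\tau}$,
\begin{equation}\label{eq:r}
r\le c(\tau)\le\nu.
\end{equation}

\item For an even set $J$ with $S\subseteq J\subseteq I$, let $M_J$ be
the restriction of $P_{J,\tau}$ to the subspace $\A^{J\setminus S}$ on
which the coordinates in $S$ vanish. On the support of $P_{J,\tau}$, the
coordinates are constant on each member of $\tau$. So the subspace is
cut out there by $r$ equations, and $M_J\in\pD^{\ge-r}$ by F1.

Put $T=I\setminus S$ and $M=M_I$. Let $y$ be a point of $D_I$ that
vanishes on $S$, and let $J$ be its block with value zero. Since
$\varphi$ preserves the sets $x_i=y_i$, Lemma~\ref{th:pieces} gives
\begin{equation}\label{eq:M}
M\cong\varphi^*\bigl(M_J\boxtimes\Lambda[(w-|J|)/2]\bigr)
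\end{equation}
near $y$. In particular, the cohomology sheaves of $M$ are lisse on the
set of points with the same zero coordinates as $y$. Moreover, $M$ is
tame by Lemma~\ref{th:tame}. Thus Lemma~\ref{th:basechange} applies.

\item Let $R\subseteq T$, and let $M^R$ be the restriction of $M$ to
$Y_R\cap\A^T$. At a point $y$ of its support, $R$ is empty or is the
block with value $1$. In the product (\ref{eq:M}), restriction to $Y_R$
replaces the factor $D_R$, which has dimension $|R|/2$, by a point. The
shifted constant sheaves on the other factors $D_B$ are perverse.
Therefore
\begin{equation}\label{eq:MR}
M^R\in\pD^{\ge-r-|R|/2}.
\end{equation}
If both entries of some $\epsilon_i$ lie in $R$, then $\epsilon_i\in E'$,
and $\epsilon_i$ fixes $Y_R$ pointwise. By the equivariance in
Lemma~\ref{th:pieces}, it acts trivially on the stalks of $M^R$. As it
is an involution, it acts trivially on $M^R$.

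\item By Lemma~\ref{th:nearby}~ii) and F4, we have
$$H=H^{\nu-h}(\A^T,M)=H^{\nu-h}((\PP^1)^T,Rj_*M).$$
Stratify $(\PP^1)^T$ by the number $\rho$ of coordinates equal to~$1$. By
Lemma~\ref{th:basechange}, $H$ has an $E'$-stable filtration whose
quotients are subquotients of the spaces
$$\bigoplus_{|R|=\rho}H_c^{\nu-h}(Y_R,Rj_{R*}M^R).$$
Since $Y_R$ is affine, F1 and (\ref{eq:MR}) show that a summand can be
nonzero only if $\nu-h\ge-r-|R|/2$. Together with (\ref{eq:r}), this
gives
$$|I\setminus R|\le2(\nu+r)\le4\nu<b.$$
So some $\epsilon_i$ has both entries in $R$, and it acts trivially on
this summand. The component of an alternating vector in this summand is
both fixed and negated by $\epsilon_i$, hence it is zero.
\end{enumerate}
It follows that $H$ has no nonzero $E'$-alternating vector.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Betti Numbers and Minimum Distance}
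We now bound each Betti number of $V_I$ by a power of $w$ whose exponent
is linear in the degree. The count of codewords follows from this bound.

\subsection{Betti Numbers}
Two further results are needed. The first is the affine weak Lefschetz
theorem \cite[Corollary~3.4.1]{katz93}: for a smooth affine variety of
pure dimension $e$, restriction to a general hyperplane section is
injective on $H^\nu$ for $\nu<e$. The second is a bound of Wan and Zhang
\cite[\S1.2]{wan25}: if $r$ polynomials of degree at most $g$ define a
subset of $\A^e$ of dimension $e-r$, then the sum of its compactly
supported Betti numbers is at most $\binom{e-1}{r-1}(g+1)^e$.

\begin{theorem}\label{th:betti}
For all $\nu\ge0$, we have $\dim H^\nu(V_I)\le(32\,w^9)^\nu$.
\end{theorem}
\begin{proof}
Since $V_I$ is affine, we may assume that $\nu\le h$.
\begin{enumerate}
\item Suppose that $8\nu\le h$. Let $\lambda$ be the Young diagram of an
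irreducible constituent of $H^\nu(V_I)$, with first row $\lambda_1$ and
column lengths $\lambda_i'$. This constituent contains a vector on which
the column group acts by the sign. The column group contains
$\sum_i\lfloor\lambda_i'/2\rfloor$ disjoint transpositions. By
Theorem~\ref{th:symmetry},
$$w-\lambda_1=\sum_i(\lambda_i'-1)
\le2\sum_i\lfloor\lambda_i'/2\rfloor\le8\nu\le h.$$
Thus $\lambda_1\ge h$. If $A\subset I$ has $h$ elements, then every
constituent of $H^\nu(V_I)$ therefore has a nonzero vector fixed by
$\Sym(I\setminus A)$.

Let $C_A\subseteq\A^A$ be the set of points with distinct coordinates.
The quotient $V_I/\Sym(I\setminus A)$ parametrizes a monic polynomial
$G$ of degree $h$ together with distinct $x_i$, $i\in A$, such that
$G(x_i^2)=x_i$. By interpolation at the distinct points $x_i^2$, each
point of $C_A$ determines exactly one such $G$. So the quotient is
isomorphic to $C_A$, and the classes fixed by $\Sym(I\setminus A)$ are
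pulled back from $C_A$.

The map $V_I\to C_A$ factors through $C_I$. Hence the cokernel of the
equivariant map $H^\nu(C_I)\to H^\nu(V_I)$ has no nonzero vector fixed
by $\Sym(I\setminus A)$, and it must be zero. For the complement of $e$
hyperplanes in an affine space, the Gysin sequence and induction on $e$
give $\dim H^\nu\le\binom{e}{\nu}$. Taking $e=\binom w2$, we obtain
$\dim H^\nu(V_I)\le w^{2\nu}$.

\item Suppose that $8\nu>h$. Intersect $V_I$ with $h-\nu$ general affine
hyperplanes. By Bertini's theorem, the result $V'$ is smooth of
dimension $\nu$, and $H^\nu(V_I)$ injects into $H^\nu(V')$. The variety
$V'$ is defined in $\A^{h+\nu}$ by $h$ polynomials of degree at most
$w-1$. Poincar\'e duality and the bound of Wan and Zhang give
$$\dim H^\nu(V_I)\le\binom{h+\nu-1}{\nu}w^{h+\nu}
\le\binom{9\nu}{\nu}w^{9\nu}.$$
Finally, $\binom{9\nu}{\nu}\le(9\nu)^\nu/\nu!\le27^\nu$.
\end{enumerate}
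In both cases the stated bound holds.
\end{proof}

\subsection{Minimum Distance}
For fixed $\delta$, the main term in the next theorem is that of the
binomial approximation to the weight distribution~\cite{sidelnikov71}.
What matters here is that the error is polynomial in $\delta$.

\begin{theorem}\label{th:count}
Let $\delta=2t+1\ge3$, and let $Q$ be a power of $2$ with
$Q\ge2^{12}(\delta+1)^{18}$. The number $A_\delta$ of words of weight
$\delta$ in $\B(Q-1,2;\delta)$ satisfies
$$\left|\frac{\delta!\,A_\delta}{(Q-1)Q^{t}}-1\right|
<\frac{64(\delta+1)^9}{\sqrt Q}\le1.$$
In particular, $A_\delta>0$.
\end{theorem}
\begin{proof}
Take $w=\delta+1$ and $h=t+1$, and put $\theta=32w^9/\sqrt Q$, so that
$\theta\le1/2$. For $v\in\F_Q^*$, the fiber $s^{-1}(v)$ is defined over
$\F_Q$, and scaling makes it isomorphic to $V_I$ over $\kappa$. It is
smooth and nonempty, and Theorem~\ref{th:betti} with $\nu=0$ shows that
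it is geometrically connected. So $H_c^{2h}$ contributes $Q^h$ to the
Grothendieck trace formula. By Poincar\'e duality, $H_c^{2h-\nu}$ has
the same dimension as $H^\nu(V_I)$. By Deligne's
theorem~\cite{deligne80}, the eigenvalues of Frobenius on this space
have absolute value at most $Q^{h-\nu/2}$. The number of $\F_Q$-points
of the fiber therefore differs from $Q^h$ by at most
$$Q^h\sum_{\nu=1}^{h}\theta^\nu<2\theta Q^h.$$
Summing over $v$ and applying Lemma~\ref{th:words} proves the claim.
\end{proof}

\begin{corollary}\label{th:mindist}
Let $q$ be a power of $2$, and let $\delta\ge2$ satisfy
$q^m\ge2^{12}(\delta+2)^{18}$. The minimum distance $d$ of
$\B(q^m-1,q;\delta)$ is $\delta$ or $\delta+1$. It is $\delta$ if
$\delta$ is odd, and it is $\delta+1$ if $q$ divides $\delta$.
\end{corollary}
\begin{proof}
Let $\delta'$ be the odd member of $\{\delta,\delta+1\}$. The code
contains the binary code $\B(q^m-1,2;\delta')$, which has a word of
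weight $\delta'$ by Theorem~\ref{th:count}. Hence
$\delta\le d\le\delta'$. If $q$ divides $\delta$, then the check
equation with exponent $\delta$ is the $q$th power of the one with
exponent $\delta/q$, so the BCH bound gives $d\ge\delta+1$.
\end{proof}

The following example compares the corollary with Farr's criterion.

\begin{example}
Let $q=2$ and $m=521$. The length $n=2^{521}-1$ is prime, so there are no
intermediate fields or proper divisors of $n$ from which to build
codewords. Since $99!<2^{521}<100!$, condition (\ref{eq:farr}) reaches
$t=98$ and gives $d=\delta$ for odd $\delta\le197$. Since
$12+18\cdot28=516$, Corollary~\ref{th:mindist} gives $d=\delta$ for
every odd $\delta\le2^{28}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families of Quantum Codes}\label{sec:qcodes}
We can now supply the minimum distance of the codes in
\cite[Theorems~12 and~13]{aly05}. Their dimensions come from
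\cite[Theorem~7]{aly05}, by which $\B(q^m-1,q;\delta)$ has codimension
$m\ceil{(\delta-1)(1-1/q)}$ for $2\le\delta\le q^{\ceil{m/2}}+1$.

\begin{theorem}\label{sh:euclid}
Let $q$ be a power of $2$, and let $\delta\ge2$ satisfy
$q^m\ge2^{12}(\delta+2)^{18}$. Construction 1), applied to
$\B(q^m-1,q;\delta)$, gives a pure stabilizer code with parameters
$$[[q^m-1,\ q^m-1-2m\ceil{(\delta-1)(1-1/q)},\ d]]_q,$$
where $d\in\{\delta,\delta+1\}$. If $\delta$ is odd, then $d=\delta$. If
$q$ divides $\delta$, then $d=\delta+1$.
\end{theorem}
\begin{proof}
Write $n=q^m-1=2^e-1$. Let $C=\B(n,q;\delta)$, and let
$C_1=\B(n,q;\delta+2)\subseteq C$. The defining set $Z$ of $C_1$
consists of the residues $xq^j\bmod n$ with $1\le x\le\delta+1$.
Multiplication by $2$ modulo $n$ permutes the binary digits. So each
element of $Z$ has binary digit sum at most $\log_2(\delta+2)<e/2$, and
each element of $-Z$ has digit sum greater than $e/2$. Thus
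$Z\cap(-Z)=\emptyset$, which means that $C_1^\perp\subseteq C_1$
\cite[Lemma~1]{aly05}. We obtain
$$C^\perp\subseteq C_1^\perp\subseteq C_1\subseteq C.$$
Hence construction 1) applies, and the nonzero words of $C^\perp$ have
weight at least $\delta+2$. By Corollary~\ref{th:mindist}, this exceeds
the minimum distance of $C$. So the quantum code is pure, and its
distance is the one given in that corollary.
\end{proof}

\begin{theorem}\label{sh:hermite}
Let $q$ be a power of $2$, and let $\delta\ge2$ satisfy
$q^{2m}\ge2^{12}(\delta+2)^{18}$. Construction 2), applied to
$\B(q^{2m}-1,q^2;\delta)$, gives a pure stabilizer code with parameters
$$[[q^{2m}-1,\ q^{2m}-1-2m\ceil{(\delta-1)(1-1/q^2)},\ d]]_q,$$
where $d\in\{\delta,\delta+1\}$. If $\delta$ is odd, then $d=\delta$. If
$q^2$ divides $\delta$, then $d=\delta+1$.
\end{theorem}
\begin{proof}
Let $Z$ be the defining set of $\B(q^{2m}-1,q^2;\delta+2)$. Since $q$ is
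a power of $2$, the comparison of digit sums in the previous proof gives
$Z\cap(-qZ)=\emptyset$. So this code contains its Hermitian dual
\cite[Lemma~3]{aly05}. As before, it then contains the Hermitian dual of
$\B(q^{2m}-1,q^2;\delta)$, whose nonzero words therefore have weight at
least $\delta+2$. The claim follows from Corollary~\ref{th:mindist},
applied over $\F_{q^2}$.
\end{proof}

\section{Conclusions}
In characteristic two, the BCH bound is exact for every odd designed
distance up to a constant times $n^{1/18}$, both for primitive,
narrow-sense BCH codes and for the quantum codes derived from them. In
particular, Charpin's conjecture holds for these codes in the
range~(\ref{eq:range}), although it fails in general.

The gain is for long codes: for binary lengths below roughly $2^{120}$,
Farr's criterion covers more designed distances than (\ref{eq:range}).
The codes contain their duals up to designed distances of order
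$n^{1/2}$, and we do not know whether the exponent $1/18$ can be raised
that far. We also do not decide between $\delta$ and $\delta+1$ when
$\delta$ is even and not divisible by the size of the classical
alphabet. Odd characteristic is not covered, because the proof depends
on the smoothness of $s$ for blocks of the smallest size.

\begin{thebibliography}{99}
\bibitem{aly05} S.~A. Aly, A.~Klappenecker, and P.~K. Sarvepalli,
``Primitive quantum BCH codes over finite fields,''
arXiv:quant-ph/0501126, 2005.

\bibitem{aly07} S.~A. Aly, A.~Klappenecker, and P.~K. Sarvepalli, ``On
quantum and classical BCH codes,'' \emph{IEEE Trans. Inform. Theory},
vol.~53, 2007.

\bibitem{ashikhmin01} A.~Ashikhmin and E.~Knill, ``Nonbinary quantum
stabilizer codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~47, 2001.

\bibitem{augot92} D.~Augot, P.~Charpin, and N.~Sendrier, ``Studying the
locator polynomials of minimum weight codewords of BCH codes,''
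\emph{IEEE Trans. Inform. Theory}, vol.~38, 1992.

\bibitem{beilinson87} A.~A. Beilinson, ``On the derived category of
perverse sheaves,'' in \emph{K-Theory, Arithmetic and Geometry}, Lecture
Notes in Math. 1289. Springer, 1987.

\bibitem{bbd82} A.~A. Beilinson, J.~Bernstein, and P.~Deligne,
``Faisceaux pervers,'' \emph{Ast\'erisque}, vol.~100, 1982.

\bibitem{calderbank98} A.~R. Calderbank, E.~M. Rains, P.~W. Shor, and
N.~J.~A. Sloane, ``Quantum error correction via codes over GF(4),''
\emph{IEEE Trans. Inform. Theory}, vol.~44, 1998.

\bibitem{charpin98} P.~Charpin, ``Open problems on cyclic codes,'' in
\emph{Handbook of Coding Theory}. Elsevier, 1998.

\bibitem{chen26} Y.~Chen, H.~Chen, C.~Ding, and H.~Lao, ``On the minimum
distances of some families of BCH codes,'' arXiv:2604.23594, 2026.

\bibitem{church13} T.~Church and B.~Farb, ``Representation theory and
homological stability,'' \emph{Adv. Math.}, vol.~245, 2013.

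\bibitem{cohen97} S.~D. Cohen, ``The length of primitive BCH codes with
minimal covering radius,'' \emph{Des. Codes Cryptogr.}, vol.~10, 1997.

\bibitem{deligne80} P.~Deligne, ``La conjecture de Weil II,''
\emph{Publ. Math. IH\'ES}, vol.~52, 1980.

\bibitem{evw16} J.~S. Ellenberg, A.~Venkatesh, and C.~Westerland,
``Homological stability for Hurwitz spaces and the Cohen--Lenstra
conjecture over function fields,'' \emph{Ann. of Math.}, vol.~183, 2016.

\bibitem{gkrw18} S.~Galatius, A.~Kupers, and O.~Randal-Williams,
``Cellular $E_k$-algebras,'' arXiv:1805.07184, 2018.

\bibitem{illusie94} L.~Illusie, ``Autour du th\'eor\`eme de monodromie
locale,'' \emph{Ast\'erisque}, vol.~223, 1994.

\bibitem{kapranov20} M.~Kapranov and V.~Schechtman, ``Shuffle algebras
and perverse sheaves,'' \emph{Pure Appl. Math. Q.}, vol.~16, 2020.

\bibitem{kasami72} T.~Kasami and S.~Lin, ``Some results on the minimum
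weight of primitive BCH codes,'' \emph{IEEE Trans. Inform. Theory},
vol.~18, 1972.

\bibitem{kasami69} T.~Kasami and N.~Tokura, ``Some remarks on BCH bounds
and minimum weights of binary primitive BCH codes,'' \emph{IEEE Trans.
Inform. Theory}, vol.~15, 1969.

\bibitem{katz93} N.~M. Katz, ``Affine cohomological transforms,
perversity, and monodromy,'' \emph{J. Amer. Math. Soc.}, vol.~6, 1993.

\bibitem{kerz10} M.~Kerz and A.~Schmidt, ``On different notions of
tameness in arithmetic geometry,'' \emph{Math. Ann.}, vol.~346, 2010.

\bibitem{kiehl01} R.~Kiehl and R.~Weissauer, \emph{Weil Conjectures,
Perverse Sheaves and $l$-adic Fourier Transform}. Springer, 2001.

\bibitem{macwilliams77} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The
Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{orgogozo03} F.~Orgogozo, ``Alt\'erations et groupe fondamental
premier \`a $p$,'' \emph{Bull. Soc. Math. France}, vol.~131, 2003.

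\bibitem{sawin21} W.~Sawin, ``Square-root cancellation for sums of
factorization functions over short intervals in function fields,''
\emph{Duke Math. J.}, vol.~170, 2021.

\bibitem{sidelnikov71} V.~M. Sidel'nikov, ``Weight spectrum of binary
Bose--Chaudhuri--Hocquenghem codes,'' \emph{Probl. Peredachi Inf.},
vol.~7, 1971.

\bibitem{springer84} T.~A. Springer, ``A purity result for fixed point
varieties in flag manifolds,'' \emph{J. Fac. Sci. Univ. Tokyo Sect. IA
Math.}, vol.~31, 1984.

\bibitem{wan25} D.~Wan and D.~Zhang, ``Betti number bounds for varieties
and exponential sums,'' arXiv:2501.12623, 2025.

\bibitem{xie26} Z.~Xie, H.~Chen, Y.~Chen, X.~Cao, and G.~Luo,
``Infinitely many new families of BCH codes with determined minimum
distances,'' arXiv:2612.01079, 2026.

\bibitem{zheng26a} R.~Zheng, ``Minimum distances of primitive
narrow-sense BCH codes via good zero-sets,'' arXiv:2609.21994, 2026.

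\bibitem{zheng26c} R.~Zheng, ``Exact minimum distances of primitive
narrow-sense BCH codes: At and beyond the Bose distance,''
arXiv:2611.33613, 2026.

\bibitem{zheng26b} R.~Zheng, Y.~Yang, Y.~Zhang, H.~Yan, and M.~Xiong,
``Counterexamples to Charpin's conjecture on BCH codes,''
arXiv:2607.28741, 2026.
\end{thebibliography}

\end{document}
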